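# Twisted Shalika periods of non-generic representations of GL(2n,ℝ) and GL(2n,ℂ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng determined which irreducible *generic* representations of an archimedean $\mathrm{GL}_{2n}$ have a twisted Shalika period. We remove the genericity hypothesis for all irreducible unitary representations of $\mathrm{GL}_{2n}(\mathbb R)$ and $\mathrm{GL}_{2n}(\mathbb C)$, and for all irreducible representations of $\mathrm{GL}_{2n}(\mathbb C)$ with regular infinitesimal character. For arbitrary irreducible representations over either field we prove a new family of parity obstructions.

## 1. Introduction

Let $\mathbb K=\mathbb R$ or $\mathbb C$, with normalized absolute value $|\cdot|$, and put $G_m=\mathrm{GL}_m(\mathbb K)$. Representations of $G_m$ are Casselman–Wallach representations, and functionals on them are continuous. We write $\times$ for normalized parabolic induction, $\pi\chi$ for $\pi\otimes(\chi\circ\det)$, and $\phi_\pi$ for the L-parameter of an irreducible $\pi$.

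Fix a character $\eta$ of $\mathbb K^\times$ and a nontrivial unitary character $\psi$ of $\mathbb K$. Put
$$S_{2n}=\left\{\begin{pmatrix}a&b\\0&a\end{pmatrix}\right\}\subset G_{2n},\qquad \xi\begin{pmatrix}a&b\\0&a\end{pmatrix}=\eta(\det a)\,\psi(\operatorname{tr}a^{-1}b).$$
Call $\pi$ **$\eta$-Shalika** if $\operatorname{Hom}_{S_{2n}}(\pi,\xi)\neq0$.

A parameter $\phi$, possibly zero, is **$\eta$-symplectic** if it preserves a nondegenerate alternating form up to the similitude character $\eta$. Each of the following is equivalent to this.

* $\phi$ is a sum of terms $\rho\oplus\rho^\vee\eta$ and of irreducible two-dimensional terms of determinant $\eta$.
* $\phi\cong\phi^\vee\eta$, and every irreducible $\rho\cong\rho^\vee\eta$ that is not $\eta$-symplectic has even multiplicity in $\phi$.

In particular, if $\phi\oplus\phi'$ and $\phi'$ are $\eta$-symplectic, then so is $\phi$.

For an essentially square-integrable representation $\delta$ of $G_d$ (so $d\le2$), let $u(\delta,r)$ be the Langlands quotient of
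$$\delta|\cdot|^{\frac{r-1}2}\times\delta|\cdot|^{\frac{r-3}2}\times\dots\times\delta|\cdot|^{\frac{1-r}2}.$$

### Previously known results

* **(K1)** Geng [Ge, Theorem 1.2]: if an irreducible $\pi$ is $\eta$-Shalika, then $\phi_\pi$ is $\eta$-symplectic. The converse holds for generic $\pi$. For generic $\pi$ and $\eta=1$, see also [ALMSY].
* **(K2)** Gourevitch–Sayag [GS]: the nilpotent orbit attached to the annihilator of an irreducible $\eta$-Shalika representation has only even Jordan blocks.
* **(K3)** Chen–Jiang–Lin–Tian [CJLT, Theorem 2.1]: if $\pi_1$ and $\pi_2$ are $\eta$-Shalika, then so is $\pi_1\times\pi_2$.
* **(K4)** Cai–Friedberg–Gourevitch–Kaplan [CFGK, Theorem 4]: let $\delta$ be a unitary discrete series of $\mathrm{GL}_2(\mathbb R)$. The functionals on $u(\delta,r)$ that transform by $\psi(\operatorname{tr}b)$ under $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ form a one-dimensional space.

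To my knowledge, no archimedean classification beyond the generic case was known. Over $p$-adic fields, Yang [Y] classified the unitary representations with a linear period. Over finite fields, Shi and Wang [SW] classified the representations with a Shalika model.

### New results

By Vogan [Vo] and Tadić [Ta], every irreducible unitary representation can be written, uniquely up to order, as
$$\pi=u(\delta_1,r_1)\times\dots\times u(\delta_s,r_s).\tag{1.1}$$
Here $\delta_i=\delta_i^0|\cdot|^{\alpha_i}$, with $\delta_i^0$ a unitary square-integrable representation of $G_{d_i}$ and $-\frac12<\alpha_i<\frac12$. The factors with $\alpha_i\ne0$ come in pairs $u(\delta^0|\cdot|^{\pm\alpha},r)$. Put
$$\phi_r(\pi)=\bigoplus_{i:\,r_i=r}\phi_{\delta_i}.$$

**Theorem 1.** *An irreducible unitary representation $\pi$ of $\mathrm{GL}_{2n}(\mathbb K)$ is $\eta$-Shalika if and only if $\phi_r(\pi)$ is $\eta$-symplectic for every $r\geq1$.*

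**Theorem 2.** *Let $\pi$ be an irreducible representation of $\mathrm{GL}_{2n}(\mathbb C)$ with regular infinitesimal character. It need not be unitary or generic. The following are equivalent.*

* *(a) $\pi$ is $\eta$-Shalika.*
* *(b) $\phi_\pi=\bigoplus_{i=1}^n(\chi_i\oplus\chi_i^{-1}\eta)$, where every principal series $\chi_i\times\chi_i^{-1}\eta$ of $\mathrm{GL}_2(\mathbb C)$ is irreducible.*
* *(c) $\pi\cong\sigma\times\sigma^\vee\eta$ for an irreducible representation $\sigma$ of $\mathrm{GL}_n(\mathbb C)$.*

*The implications (b)⇒(c)⇒(a) hold without regularity.*

For the third result, let $\mathfrak g=\mathfrak{gl}_{2n}(\mathbb C)$ be the complexified Lie algebra of $G_{2n}$ if $\mathbb K=\mathbb R$, and either of its two factors if $\mathbb K=\mathbb C$. For $x\in\mathbb C^{2n}$, let $L(x)$ be the simple $\mathfrak g$-module of highest weight $x-(n-\frac12,\dots,\frac12-n)$, and put $I(x)=\operatorname{Ann}L(x)$. By Duflo's theorem, the annihilator in $U(\mathfrak g)$ of any irreducible $\pi$ is some $I(x)$.

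For a sequence $w$ in one coset of $\mathbb Z$, let $\operatorname{sh}(w)$ be its Robinson–Schensted shape. By Greene's theorem, its first $j$ parts add up to the largest size of a union of $j$ weakly increasing subsequences. A partition is **even** if all its parts are even. Write $y|_D$ for the subsequence of entries of $y$ lying in $D$.

**Theorem 3.** *Let $\pi$ be any irreducible $\eta$-Shalika representation of $\mathrm{GL}_{2n}(\mathbb K)$, with annihilator $I(x)$. Let $2c\operatorname{tr}$ be the differential of $\eta\circ\det$ on $\mathfrak g$, and put $y_i=x_i-c$. Then $\operatorname{sh}(y|_{\Lambda\cap[-r,r]})$ is even for both $\Lambda=\mathbb Z$ and $\Lambda=\frac12+\mathbb Z$, and for every $r\ge0$.*

Given (K1), the case of large $r$ already implies (K2). Corollary 5.1 restates Theorem 3 over $\mathbb C$ in terms of $\phi_\pi$.

**Examples** (with $\eta=1$).

1. Let $\delta$ be a discrete series of $\mathrm{GL}_2(\mathbb R)$ with trivial central character. The representation $1_{G_2}\times(\operatorname{sgn}\circ\det_{G_2})\times\delta$ has a symplectic parameter and the even orbit $(4,2)$. It passes the tests (K1) and (K2), but it is not Shalika, by Theorem 1.
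2. At the infinitesimal character of the trivial representation, $\mathrm{GL}_{2n}(\mathbb C)$ has $2^nn!$ irreducible representations with symplectic parameter. By Theorem 2, exactly $n!$ are Shalika. Only one of them is generic.
3. The representation $1_{G_2}\times1_{G_2}$ of $\mathrm{GL}_4(\mathbb C)$ satisfies (a) but not (b). So regularity cannot be dropped from Theorem 2.

We do not classify all irreducible representations, and we do not claim that the conditions of Theorem 3 are sufficient in general.

**Sources of the methods.** Studying distinguished unitary representations through highest derivatives follows Bernstein [Be], Matringe [Ma] and Pattanayak–Wu–Zhang [PWZ]. Lemma 3.2 is a form of the archimedean positivity criterion of Wu–Zhang [WZ], and we give a separate proof. Section 2 uses the Vogan–Wallach method [VW] of tensoring with finite-dimensional representations. Lemma 4.1 is the argument of [GS]. The new steps behind Theorems 2 and 3 are to carry Shalika vectors through translation functors and then pass to a non-integral limit.

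Throughout, $E_{ij}$ are the matrix units and $e=\left(\begin{smallmatrix}0&1_n\\0&0\end{smallmatrix}\right)$. The centralizer of $e$ in $G_{2n}$ is $S_{2n}$.

## 2. A construction

**Proposition 2.1.** *For every irreducible representation $\sigma$ of $G_n$, the representation $\sigma\times\sigma^\vee\eta$ is $\eta$-Shalika.*

*Proof.* Let $Q=MU$ be the upper parabolic of type $(n,n)$. Put $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $u_X=\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$. Let $B$ be the canonical pairing on the space of $\sigma\widehat\otimes\sigma^\vee$. If $\mathbb K=\mathbb C$, take $\mathfrak g$ and all derivatives below to be holomorphic.

On $\Pi_s=\sigma|\cdot|^s\times\sigma^\vee\eta|\cdot|^{-s}$, define
$$\ell_s(f)=\int_{M_n(\mathbb K)}B(f(wu_X))\,\psi(-\operatorname{tr}X)\,dX .$$
For $\operatorname{Re}s\gg0$ this converges and is $\xi$-equivariant. It is nonzero on sections supported in $QwU$.

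We will find a nonzero polynomial $b$ such that $b(s)\ell_s$ extends, in the compact picture, to a holomorphic family of continuous functionals on $\operatorname{Re}s>-1$. The leading Laurent coefficient of $\ell_s$ at $0$ is then a nonzero $\xi$-equivariant functional on $\Pi_0$.

*Step 1: an auxiliary family.* Let $F$ be the algebraic representation of highest weight $(l,\dots,l,0,\dots,0)$, with $n$ entries $l$, and put $h=nl$. Grade $F=\bigoplus_{j=0}^hF_j$ by the eigenvalues of $\operatorname{diag}(1_n,0)$. The element $\operatorname{diag}(a,d)$ acts on the lines $F_0$ and $F_h$ by $(\det d)^l$ and $(\det a)^l$ respectively. The projection $p_0:F\to F_0$ is $Q$-equivariant. By $\mathfrak{sl}_2$-theory, $e^h:F_0\to F_h$ is bijective.

Put $E_s=\sigma|\cdot|^s\,\widehat\otimes\,(\sigma^\vee\eta|\cdot|^{-s}\otimes\det^{-l})$ and
$$J_s=\operatorname{Ind}_Q^{G_{2n}}(E_s\otimes F)\cong(\operatorname{Ind}_Q^{G_{2n}}E_s)\otimes F .$$
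Let $W$ be the space of functionals on $E_s\otimes F$ that transform by $\eta\circ\det$ under the diagonal $G_n$. It is independent of $s$, and it is finite-dimensional because $\sigma\otimes F$ has finite length. It is graded, $W=\bigoplus W_j$. The spaces $W_0$ and $W_h$ are lines, spanned by $\beta_0=B\otimes p_0$ and $\beta_h=B\otimes(p_0\circ w)$.

For $\beta\in W$ and $\operatorname{Re}s\gg0$, define $\ell_{s,\beta}$ on $J_s$ by the integral above, with $\beta$ in place of $B$. Then $\ell_{s,\beta_0}$ is the pullback of $\ell_s$ under the surjection $J_s\to\Pi_s$ induced by $p_0$. In the compact picture this surjection has a continuous linear section independent of $s$. Also
$$\ell_{s,\beta_h}(f\otimes v)=p_0(v)\int B(f(wu_X))\,\psi(-\operatorname{tr}X)\,dX\qquad(f\in\operatorname{Ind}E_s).$$
By the Iwasawa decomposition and moderate growth, this integrand is bounded by a continuous seminorm of $f$ times
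$$\det(1+XX^*)^{C-l/2-[\mathbb K:\mathbb R]\operatorname{Re}s},$$
with $C$ independent of $l$. Fix $l$ so large that $\ell_{s,\beta_h}$ is holomorphic on $\operatorname{Re}s>-1$.

*Step 2: the Casimir operator.* Write
$$\Omega=\sum_{i,j} E_{ij}E_{ji}=\Omega_M+2\sum_{i\le n<j}E_{ij}E_{ji},$$
where $\Omega_M$ is the Casimir element of $M$ minus $n\operatorname{diag}(1_n,-1_n)$. Since $\Omega$ is central, it can be computed by left derivatives. For $f\in J_s$ this gives
$$(\Omega f)(wu_X)=\Omega_M\cdot f(wu_X)+2\sum_{i,j\le n}E_{i,n+j}\cdot\frac{\partial}{\partial X_{ji}}f(wu_X).$$
The dots denote the action on the inducing representation, including the modulus twist.

Let $\kappa\neq0$ be the derivative of $\psi$ at $0$. Integration by parts gives
$$\ell_{s,\beta}\circ\Omega=\ell_{s,A(s)\beta},\qquad A(s)\beta=\beta\circ(\Omega_M+2\kappa e).$$
On $W_j$ we have $A(s)=D_j(s)+2\kappa e^*$. Here $e^*:W_j\to W_{j-1}$ is composition with $e$, and
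$$D_j(s)=a(s)+4js+A_j,$$
with $a(s)$ a scalar polynomial independent of $j$, and $A_j\in\operatorname{End}W_j$ independent of $s$. Indeed, twisting by $s$ changes $\Omega_M$ by $2s\operatorname{diag}(1_n,-1_n)$ plus a scalar.

*Step 3: the polynomial $b$.* Let $P_s$ be the characteristic polynomial of $A(s)$ on $W/W_0$. Then $R=P_s(A(s))$ maps $W$ into $W_0$. So $R\beta_h=b(s)\beta_0$ for a polynomial $b$, and
$$b(s)\,\ell_{s,\beta_0}=\ell_{s,\beta_h}\circ P_s(\Omega).$$
The right side is holomorphic on $\operatorname{Re}s>-1$. It remains to show that $b\neq0$.

For large $s$, the scalar $D_0$ is not an eigenvalue of any $D_j$ with $j\geq1$, so $P_s(D_0)\ne0$. From $RA(s)=D_0R$ we get $R|_{W_j}=2\kappa\,R\,e^*(D_0-D_j)^{-1}$ for $j\ge1$. Hence
$$b(s)\beta_0=P_s(D_0)\,(2\kappa)^h\,e^*(D_0-D_1)^{-1}\cdots e^*(D_0-D_h)^{-1}\beta_h .$$
As $s\to\infty$ we have $s(D_0-D_j)^{-1}\to-1/(4j)$. Since $(e^*)^h\beta_h\ne0$, it follows that $b(s)\neq0$ for large $s$. ∎

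## 3. Unitary representations

Embed $G_j$ in the upper left corner of $G_m$. Let $P_j\subset G_j$ be the subgroup with last row $(0,\dots,0,1)$, and let $V_j\cong\mathbb K^{j-1}$ be its unipotent radical. For upper unitriangular $u$, put $\psi_N(u)=\psi(\sum u_{i,i+1})$. The group $P_j$ normalizes $V_{j+1}\cdots V_m$ and fixes $\psi_N$ on it. Put $N_k=V_{m-k+2}\cdots V_m$.

We use two known facts.

**(U1)** [AGS, Theorem A and §4]. Let $\pi$ be the representation (1.1) of $G_m$, and put $d=\sum d_i$. The $(N_d,\psi_N)$-coinvariants of $\pi$, twisted by $|\det|^{-(d-1)/2}$, form the irreducible unitary representation
$$\pi^-=u(\delta_1,r_1-1)\times\dots\times u(\delta_s,r_s-1)$$
of $G_{m-d}$. Factors $u(\delta,0)$ are omitted.

**(U2)** [SS]; see also the proof of [CFGK, Theorem 4]. If $\delta$ is an essentially square-integrable representation of $\mathrm{GL}_2(\mathbb R)$, then $u(\delta,r)$ is a quotient of a product of two characters of $G_r$.

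### 3.1. Exponents

For an irreducible $\tau$, define $\operatorname{ex}(\tau)\in\mathbb R$ by requiring that a scalar matrix $t>0$ act with modulus $|t|^{\operatorname{ex}(\tau)}$. For $G_0$ this number is $0$.

For a virtual representation $z$ of $G_{m-k}\times G_k$, let $\varepsilon(z)$ be the minimum of $\operatorname{ex}(\tau)$ over the irreducible $\tau\otimes\rho$ that occur in $z$ and have $\rho$ generic. The minimum of the empty set is $+\infty$.

Let $\pi$ be a representation of $G_m$ with Harish-Chandra module $\pi^{\rm f}$. Let $\mathfrak n$ be the complexified nilradical of the upper parabolic $Q$ of type $(m-k,k)$, and $\Delta_Q$ its modulus character. Put
$$H_i=H_i(\mathfrak n,\pi^{\rm f})\otimes\Delta_Q^{-1/2},\qquad \varepsilon_k(\pi)=\varepsilon(H_0).$$
By right exactness, $\varepsilon_k$ cannot decrease on passing to a quotient of $\pi$.

By Kostant and Vogan, an irreducible representation is generic exactly when its annihilator variety is the whole nilpotent cone. This is also equivalent to its Harish-Chandra module having an algebraic Whittaker functional. Consequently, if $\rho$ is not generic, then neither is any constituent of $\rho\times\rho'$, or of $\rho\otimes F$ with $F$ finite-dimensional. See [AGS, §§1–2].

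**Lemma 3.1.** $\displaystyle\varepsilon_k(\pi_1\times\pi_2)\ge\min_{k_1+k_2=k}\big(\varepsilon_{k_1}(\pi_1)+\varepsilon_{k_2}(\pi_2)\big)$.

*Proof.* Put $\mathbf r_k(\pi)=\sum(-1)^iH_i$. We first show that $\varepsilon(\mathbf r_k(\pi))=\varepsilon_k(\pi)$.

Let $\mathfrak n_0$ be the complexified Lie algebra of the upper unitriangular group. By Casselman–Osborne, $\pi^{\rm f}$ is finitely generated over $U(\mathfrak n_0)$. So is each term $\Lambda^i\mathfrak n\otimes\pi^{\rm f}$ of the Koszul complex. Let $Z_i$ be the cycles. Ideals of $U(\mathfrak n_0)$ have the Artin–Rees property [Mc], and $\mathfrak n$ is abelian. Hence
$$Z_i\cap(\Lambda^i\mathfrak n\otimes\mathfrak n^j\pi^{\rm f})\subset\mathfrak nZ_i$$
for large $j$. The right side consists of boundaries. So $H_i(\mathfrak n,\pi^{\rm f})$ is a subquotient of $\Lambda^i\mathfrak n\otimes(\pi^{\rm f}/\mathfrak n^j\pi^{\rm f})$.

Thus every constituent of $H_i$ occurs in some $\Lambda^i\mathfrak n\otimes S^l\mathfrak n\otimes H_0$. The scalar $t\in G_{m-k}$ acts on $\mathfrak n$ by $t$. Therefore, for $i>0$, every constituent of $H_i$ with generic second factor has exponent strictly greater than $\varepsilon(H_0)$. The minimal terms of $H_0$ do not cancel, which proves the claim.

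It now suffices to show that
$$\mathbf r_k(\pi_1\times\pi_2)=\sum_{k_1+k_2=k}\mathbf r_{k_1}(\pi_1)\times\mathbf r_{k_2}(\pi_2),\tag{3.1}$$
where $\times$ is taken in each factor.

Let $\theta$ denote the character multiplied by the square root of the absolute Weyl discriminant. Consider regular $g=\operatorname{diag}(g_1,g_2)$ such that all eigenvalues of $g_1$ are smaller in modulus than all those of $g_2$. The Hecht–Schmid theorem [HS, Theorem 3.6] gives $\theta_\pi(g)=\theta_{\mathbf r_k(\pi)}(g_1,g_2)$. The induced character formula reads
$$\theta_{\pi_1\times\pi_2}(g)=\sum\theta_{\pi_1}(g|_{W_1})\,\theta_{\pi_2}(g|_{W_2}),$$
summed over the $g$-stable decompositions $\mathbb K^m=W_1\oplus W_2$ of the appropriate dimensions. Such a decomposition is a pair of decompositions, one for $g_1$ and one for $g_2$.

So the two sides of (3.1) have the same character on these $g$. For any regular $g_1,g_2$, their difference at $(tg_1,g_2)$ is a finite linear combination of powers of $t$, and it vanishes for small $t>0$. It therefore vanishes identically. ∎

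**Lemma 3.2.** *Let $\pi$ be the unitary representation (1.1) of $G_m$, and put $d=\sum d_i$. If $k\ne d$, then $\varepsilon_k(\pi)>-\frac{m-k}2$.*

*Proof.* For a unitary square-integrable $\delta^0$ on $G_{d'}$ and real $t$, we have $\varepsilon_j(\delta^0|\cdot|^t)\geq t(d'-j)$. This is clear for $j=0$ and $j=d'$. For $(d',j)=(2,1)$ it is Casselman's square-integrability criterion.

Apply Lemma 3.1 to the standard module of $u(\delta_i,r_i)$. Its twists have mean $\alpha_i$ and maximum $\alpha_i+\frac{r_i-1}2$, so
$$\varepsilon_{j}(u(\delta_i,r_i))\ge\alpha_id_ir_i-j\Big(\alpha_i+\frac{r_i-1}2\Big).$$
A character has $\varepsilon_j=\infty$ for $j>1$. By (U2) and Lemma 3.1, $\varepsilon_j(u(\delta_i,r_i))=\infty$ for $j>d_i$. In particular, $\varepsilon_k(\pi)=\infty$ for $k>d$.

The pairing of the complementary factors gives $\sum\alpha_id_ir_i=\sum\alpha_id_i=0$. Also $m=\sum d_ir_i$. Taking minima over $0\le k_i\le d_i$ with $\sum k_i=k$, we obtain
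$$\varepsilon_k(\pi)+\frac{m-k}2\ \ge\ \min\sum_i\Big(\frac{(d_i-k_i)r_i}2-k_i\alpha_i\Big)=\min\sum_i(d_i-k_i)\Big(\frac{r_i}2+\alpha_i\Big).$$
This is positive if $k<d$. ∎

### 3.2. Descent of a Shalika functional

Let $\lambda$ be a functional on $\pi$. Let $Y\cong\mathbb K^l$ be a subgroup given by $l$ off-diagonal entries of one column. For $v\in\pi$ and row vectors $\zeta$, put
$$F_v(y)=\lambda(\pi(y)v),\qquad T_v(\zeta)=\int_YF_v(y)\,\psi(-\zeta y)\,dy,$$
the latter in the sense of tempered distributions. Moderate growth gives $|F_v(y)|\le q(v)(1+\|y\|)^{C}$, with a fixed $C$ and a fixed continuous seminorm $q$.

We have $T_{\pi(y)v}(\zeta)=\psi(\zeta y)T_v(\zeta)$. Moreover,
$$F_{\pi(g)v}(y)=c\,F_v(a^{-1}y)\quad\Longrightarrow\quad T_{\pi(g)v}(\zeta)=c\,|\det a|\,T_v(\zeta a).\tag{3.2}$$

**Lemma 3.3.** *Suppose a Lie subgroup $A$ acts affinely on the row vectors, and $T_{\pi(g)v}(\zeta)=c(g)T_v(g^{-1}\cdot\zeta)$ for a character $c$ of $A$. Let $O$ be an open orbit on which some $T_v$ is nonzero. Then all $T_v$ are smooth on $O$. For each $\zeta\in O$, the map $v\mapsto T_v(\zeta)$ is a nonzero continuous functional.*

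*Proof.* The growth bound shows that $v\mapsto T_v$ is continuous into one fixed Sobolev space. Each vector field coming from $\operatorname{Lie}A$ sends $T_v$ to some $T_{v'}$, with $v'$ depending continuously and linearly on $v$. These fields span the tangent spaces of $O$. By induction, $v\mapsto T_v|_O$ is continuous into every local Sobolev space, and hence into $C^\infty(O)$. If evaluation at one point were zero for all $v$, equivariance would force all $T_v$ to vanish on $O$. ∎

For the rest of §3, conjugate $S_{2j}$ by the permutation that interleaves the two halves of the basis. It then consists of the matrices with $2\times2$ blocks $\left(\begin{smallmatrix}a_{pq}&b_{pq}\\0&a_{pq}\end{smallmatrix}\right)$, and $S_{2j-2}\subset S_{2j}$. Put $\xi_t=\xi\cdot|\det a|^t$.

**Lemma 3.4.** *Let $\pi$ be an $\eta$-Shalika representation of $G_{2n}$. There are an even $k$ with $2\le k\le2n$ and a nonzero functional on $\pi$ that*

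1. *transforms by $\psi_N$ under $N_k$;*
2. *transforms by $\xi_{k-1}$ under $S_{2n-k}$;*
3. *is killed by a power of $\operatorname{Lie}V_{2n-k+1}$.*

*Proof.* Suppose $\lambda\ne0$ transforms by $\psi_N$ under $V_{2j+1}\cdots V_{2n}$, and by $\xi_t$ under $S_{2j}\cap P_{2j}$, where $t=2(n-j)$. A Shalika functional satisfies this with $j=n$. We will either finish or replace $j$ by $j-1$.

For $y,\zeta\in\mathbb K^{j-1}$, put
$$Y_1(y)=1+\sum y_iE_{2i,2j},\qquad Y_2(y)=1+\sum y_iE_{2i-1,2j-1},$$
$$Y_3(y)=1+\sum y_iE_{2i,2j-1},\qquad R(\zeta)=1+\sum\zeta_iE_{2j-1,2i}.$$
Let $Z=\{1+\sum_{i\le j}z_iE_{2i-1,2j}\}$. Then $V_{2j}=ZY_1$ and $V_{2j-1}=Y_2Y_3$. The functional $\lambda$ transforms by $\psi(z_j)$ under $Z$. It is invariant under $R(\zeta)$ and under $Y_1(y)Y_2(y)$.

*First take the Fourier transform of $\lambda$ along $Y_1$.* We have
$$Y_1(y)R(\zeta)=\big(1-(\zeta y)E_{2j-1,2j}\big)R(\zeta)Y_1(y).$$
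Thus $F_{\pi(R(\zeta))v}(y)=\psi(-\zeta y)F_v(y)$, and the group $R$ acts on the $T_v$ by all translations. By Lemma 3.3, $\lambda_1(v)=T_v(0)$ is a nonzero $Y_1$-invariant functional.

The elements of $Z$ and the elements $Y_1(y)Y_2(y)$ commute with $Y_1$. So $\lambda_1$ transforms by $\psi_N$ under $V_{2j}$ and is $Y_2$-invariant. It keeps the equivariance under $V_{2j+1}\cdots V_{2n}$, because $Y_1\subset P_{2j}$.

Let $g\in S_{2j-2}$ have diagonal part $a$. Then $g^{-1}Y_1(y)g$ is $Y_1(a^{-1}y)$ times an element of $Z$ with $z_j=0$. By (3.2), $\lambda_1$ transforms by $\xi_{t+1}$ under $S_{2j-2}$.

*Next take the Fourier transform of $\lambda_1$ along $Y_3$.* For $g$ as above, $g^{-1}Y_3(y)g\in Y_2\cdot Y_3(a^{-1}y)$. So the new transforms satisfy
$$T_{\pi(g)v}(\zeta)=\xi_{t+2}(g)\,T_v(\zeta a).$$

Suppose some $T_v$ is nonzero on $\{\zeta\ne0\}$. Apply Lemma 3.3 to the diagonal $G_{j-1}$ at $\zeta=(0,\dots,0,1)$. The resulting nonzero functional transforms by $\psi_N$ under $V_{2j-1}\cdots V_{2n}$, and by $\xi_{t+2}$ under $S_{2j-2}\cap P_{2j-2}$. This is the hypothesis for $j-1$.

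Otherwise all $T_v$ are supported at $0$, which is automatic when $j=1$. Then the $F_v$ are polynomials of bounded degree. Since $\lambda_1$ is also $Y_2$-invariant, it is killed by a power of $\operatorname{Lie}V_{2j-1}$. So $\lambda_1$ has the three required properties, with $k=2(n-j+1)$. ∎

**Proposition 3.5.** *If the unitary representation (1.1) of $G_{2n}$ is $\eta$-Shalika, then $d=\sum d_i$ is even. If moreover $d<2n$, then $\pi^-$ is $\eta$-Shalika.*

*Proof.* The central character of $\pi$ is $\eta^n$, so $\eta$ is unitary. Take $k$ and a functional $\lambda$ as in Lemma 3.4. Choose $X_1,\dots,X_l\in\operatorname{Lie}V_{2n-k+1}$, with $l\geq0$ maximal, such that $\lambda'=\lambda\circ X_1\cdots X_l\neq0$.

Then $\lambda'$ is $V_{2n-k+1}$-invariant and $(N_k,\psi_N)$-equivariant. Its restriction to $\pi^{\rm f}$ is nonzero and factors through $H_0(\mathfrak n,\pi^{\rm f})$, where it is a Whittaker functional for $G_k$.

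A scalar $t>0$ of $G_{2n-k}$ acts on $\lambda'$ with modulus $t^{-l}|t|^{(k-1)(2n-k)/2}$. On the same scalar, $\Delta_Q^{1/2}$ equals $|t|^{k(2n-k)/2}$. Pass to the first step of a composition series on which $\lambda'$ is nonzero. This gives
$$\varepsilon_k(\pi)\le-\frac{2n-k}2 .$$
Lemma 3.2 forces $k=d$. The twist in (U1) equals $|\det a|^{-(d-1)}$ on $S_{2n-d}$. So $\lambda$ is a nonzero $\xi$-equivariant functional on $\pi^-$. ∎

### 3.3. Proof of Theorem 1

*Necessity.* Write $\phi_r=\phi_r(\pi)$. Apply Proposition 3.5 $r-1$ times, and then (K1). This shows that
$$\phi_r\oplus\bigoplus_{r'>r}\ \bigoplus_{i=0}^{r'-r}\phi_{r'}|\cdot|^{\frac{r'-r}2-i}$$
is $\eta$-symplectic. By descending induction on $r$, we may assume that $\phi_{r'}$ is $\eta$-symplectic for all $r'>r$. Pairing opposite twists shows that the double sum is $\eta$-symplectic. Hence so is $\phi_r$.

*Sufficiency.* The determinant of each $\phi_r$ is unitary, so the hypothesis makes $\eta$ unitary. The factors of (1.1) can be grouped into pairs $u(\delta,r)\times u(\delta,r)^\vee\eta$ and single factors $u(\delta,r)$. In a single factor, $\delta$ is a unitary discrete series of $\mathrm{GL}_2(\mathbb R)$ with $\det\phi_\delta=\eta$.

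The pairs are $\eta$-Shalika by Proposition 2.1. For a single factor, the diagonal $G_r$ acts by a character on the line in (K4). So $u(\delta,r)$ is $\eta'$-Shalika for some $\eta'$. The necessity just proved gives $\eta'=\det\phi_\delta=\eta$. Now apply (K3). ∎

## 4. Proof of Theorem 3

We use the following standard results.

**(P1)** Joseph [Jo1]; see [Br] and [PP] for formulations covering all weights. We have $I(x)=I(x')$ if and only if $x|_\Lambda$ and $x'|_\Lambda$ have the same insertion tableau for every $\Lambda\in\mathbb C/\mathbb Z$. The associated variety of $I(x)$ is the closure of the nilpotent orbit of Jordan type
$$\nu(x)=\sum_\Lambda\operatorname{sh}(x|_\Lambda),$$
where partitions are added part by part.

**(P2)** [BG, §3]. A *projective functor* on $Z(\mathfrak g)$-finite modules is a direct summand of tensoring with a finite-dimensional module. It is determined up to isomorphism by its effect on the classes $[M(x)]$ of Verma modules. Here $M(x)$ is the Verma module with simple quotient $L(x)$.

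**(P3)** [BG, §4], [Ja, Chapters 4–5]. Suppose $x'-x\in\mathbb Z^{2n}$. Suppose also that whenever $x_i-x_j$ is an integer, $x'_i-x'_j$ has the same sign ($+$, $0$ or $-$). Then the translation functor $T$ is an equivalence between the categories of modules with these two generalized infinitesimal characters. It sends $L(x)$ to $L(x')$, and $M(wx)$ to $M(wx')$ for every permutation $w$. Moreover, $\operatorname{Ann}TN$ depends only on $\operatorname{Ann}N$.

Fix $\kappa\ne0$. A **Shalika vector** in a $\mathfrak g$-module is a nonzero $\ell$ such that
$$\begin{pmatrix}A&B\\0&A\end{pmatrix}\ell=\kappa\operatorname{tr}(B)\,\ell\quad\text{for all }A,B.$$

**Lemma 4.1.** *If $N$ is generated by a Shalika vector $\ell$ and $\operatorname{Ann}N=I(x)$, then $\nu(x)$ is even.*

*Proof.* Filter $U(\mathfrak g)$ by giving the upper right, diagonal and lower left blocks degrees $0$, $1$ and $2$. The associated graded algebra is $S(\mathfrak g)$. The induced filtration of $N$ satisfies $N_j\subset U_j(\mathfrak g)\ell\subset N_{2j}$, where $U_j$ is the usual filtration. So the support of $\operatorname{gr}N$ has dimension $\operatorname{GKdim}N$.

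The ideal $I(x)$ is spanned by eigenvectors of $\operatorname{ad}\operatorname{diag}(1_n,0)$, and for these the symbols in the two filtrations agree. Let $\mathcal O$ be the orbit of type $\nu(x)$. Using the trace form, the support of $\operatorname{gr}N$ therefore lies in $\overline{\mathcal O}\cap\Sigma$, where
$$\Sigma=\left\{\begin{pmatrix}A&B\\\kappa1_n&-A\end{pmatrix}\right\}.$$

Each element of $\Sigma$ is conjugate, by a unique $u_X$, to a matrix $\left(\begin{smallmatrix}0&B\\\kappa&0\end{smallmatrix}\right)$. This matrix is nilpotent exactly when $B$ is. If $B$ has Jordan type $\beta$, it has type $2\beta=(2\beta_1,2\beta_2,\dots)$. So only even orbits meet $\Sigma$, and
$$\dim(\mathcal O_{2\beta}\cap\Sigma)=n^2+\dim\mathcal O_\beta=2n^2-\sum(\beta^t_i)^2=\tfrac12\dim\mathcal O_{2\beta}.$$
If $\mathcal O$ were not even, we would get $\operatorname{GKdim}N<\frac12\dim\mathcal O$. This contradicts the Gabber–Joseph inequality $2\operatorname{GKdim}N\ge\operatorname{GKdim}(U(\mathfrak g)/\operatorname{Ann}N)$ [KL, Theorem 9.11]. ∎

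### 4.1. Translating Shalika vectors

Let $V=\mathbb C^{2n}$ and $\omega=\sum E_{ij}\otimes E_{ji}$. For a $Z(\mathfrak g)$-finite module $N$, define the usual functors (see [CR]):

* $\mathcal F_aN$ is the generalized $(a+\frac12)$-eigenspace of $\omega+n$ on $N\otimes V$.
* $\mathcal E_aN$ is the generalized $(a-\frac12)$-eigenspace of $-\omega-n$ on $N\otimes V^*$.

These are projective functors, and $\mathcal F_a$ is biadjoint to $\mathcal E_{a+1}$. With $\epsilon_i$ the coordinate vectors, the Casimir eigenvalues give
$$\mathcal F_a[M(x)]=\sum_{i:\,x_i=a}[M(x+\epsilon_i)],\qquad \mathcal E_a[M(x)]=\sum_{i:\,x_i=a}[M(x-\epsilon_i)].\tag{4.1}$$

**Lemma 4.2.** *If $N$ is generated by a Shalika vector $\ell$ and $\mathcal F_aN\ne0$, then $\mathcal E_{-a}\mathcal F_aN$ contains a Shalika vector.*

*Proof.* On $N\otimes V\otimes V^*=N\otimes\operatorname{End}V$, the operators defining the two functors are the commuting $\mathfrak g$-endomorphisms
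$$X(v\otimes C)=\sum E_{ij}v\otimes E_{ji}C+n\,v\otimes C,$$
$$Y(v\otimes C)=\sum E_{ij}v\otimes CE_{ji}+\operatorname{tr}(C)\,v\otimes1-n\,v\otimes C.$$
The module $\mathcal E_{-a}\mathcal F_aN$ is their joint generalized eigenspace for the eigenvalues $(a+\frac12,-a-\frac12)$.

Both $\ell\otimes1$ and $\ell\otimes e$ are Shalika vectors. We claim that
$$(X-Y)(\ell\otimes1)=0,\qquad(X+Y)(\ell\otimes e)=\kappa\,\ell\otimes1.\tag{4.2}$$
The first identity is immediate. For the second, the map $C\mapsto eC+Ce$ is self-adjoint for the trace form, so
$$(X+Y)(\ell\otimes e)=\sum(eE_{ij}+E_{ij}e)\ell\otimes E_{ji},$$
where the products in parentheses are matrix products. For a block matrix $C$,
$$eC+Ce=\begin{pmatrix}C_{21}&C_{11}+C_{22}\\0&C_{21}\end{pmatrix},$$
and this acts on $\ell$ by $\kappa\operatorname{tr}C$. This proves (4.2).

Let $P$ be the projector onto the generalized $(a+\frac12)$-eigenspace of $X$. Put
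$$\ell'=P(X-Y)(\ell\otimes e)=2XP(\ell\otimes e)-\kappa P(\ell\otimes1).$$
By (4.2), $(X+Y)\ell'=0$. So $\ell'$ lies in $\mathcal E_{-a}\mathcal F_aN$, and it has the Shalika equivariance.

Suppose $\ell'=0$. Right multiplication by $e$ on $\operatorname{End}V$ commutes with $X$ and $P$, and $e^2=0$. Applying it to $\ell'$ gives $P(\ell\otimes e)=0$. Hence $P(\ell\otimes1)=0$ as well. Thus the projector $N\otimes V\to\mathcal F_aN$ kills $\ell\otimes V$. But $\ell\otimes V$ generates $N\otimes V$, so $\mathcal F_aN=0$, a contradiction. ∎

Call $y\in\mathbb C^{2n}$ **good** if both of the following hold:

* its multiset of entries is stable under negation;
* some $\mathfrak g$-module contains a Shalika vector, and all its nonzero submodules have annihilator $I(y)$.

**Lemma 4.3.** *Let $y$ be good. Let $a>0$ be an entry of $y$ such that $a+1$ is not an entry. Form $y'$ by replacing every $a$ by $a+1$ and every $-a$ by $-a-1$. Then $y'$ is good.*

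*Proof.* Let $N$ be a module showing that $y$ is good. By (P3), translation $T$ from $y$ to $y'$ is an equivalence, and every nonzero submodule of $TN$ has annihilator $I(y')$. We must find a Shalika vector in $TN$.

Let $k$ be the multiplicity of $a$, and put $\Theta=\mathcal E_{-a}\mathcal F_a$. By (4.1) and (P2), $\Theta^k\cong T^{\oplus(k!)^2}$ on modules with the generalized infinitesimal character of $y$. So it suffices to find Shalika vectors in $\Theta^jN$ for $0\le j\le k$. We use induction on $j$.

Let $j<k$, and let $N'\subset\Theta^jN$ be generated by a Shalika vector. Let $\Theta^*=\mathcal E_{a+1}\mathcal F_{-a-1}$ be the adjoint of $\Theta$. Adjunction gives $\Theta^{*j}N'\ne0$. Since $T$ is an equivalence, $\Theta^k\Theta^{*j}N'\neq0$.

Take a Verma module with the generalized infinitesimal character of $N'$. By (4.1), the functors $\Theta^k\Theta^{*j}$ and $\Theta^{k-j}$ send its class to multiples of the same Verma class. The multiples are $(k!\,j!)^2$ and $((k-j)!)^2$. By (P2), the first functor is a direct sum of copies of the second on this category.

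Hence $\Theta^{k-j}N'\ne0$, and so $\mathcal F_aN'\ne0$. Lemma 4.2 gives a Shalika vector in $\Theta N'\subset\Theta^{j+1}N$. ∎

### 4.2. A non-integral limit

**Lemma 4.4.** *Let $v\in\mathbb Z^{2n}$, and suppose that $y+tv$ is good for every $t\in\mathbb N$. Then $\nu(y+t_0v)$ is even for some $t_0\in\mathbb C$ transcendental over $\mathbb Q(y_1,\dots,y_{2n})$.*

*Proof.* For each $t$, choose a module $N_t$ generated by a Shalika vector $\ell_t$ and having annihilator $I(y+tv)$. Let $m_t$ be a highest weight vector of $L_t=L(y+tv)$.

Fix a nonprincipal ultrafilter on $\mathbb N$. Below, "almost all" refers to it. Let ${}^*\mathbb C$ be the ultrapower of $\mathbb C$, and let $\tau$ be the class of the sequence $(t)_t$. It is transcendental over $\mathbb C$. The algebra $U=U(\mathfrak g)\otimes{}^*\mathbb C$ acts on the ultraproducts of the $N_t$ and of the $L_t$. Let $N$ and $L$ be the submodules generated by $(\ell_t)$ and $(m_t)$.

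*The module $L$ is simple.* It is a highest weight module with parameter $y+\tau v$. A nonzero weight vector of $L$ is represented by nonzero vectors of $L_t$ at a fixed depth below the highest weight. For almost all $t$, one of finitely many raising PBW monomials takes this vector to a nonzero multiple of $m_t$. So a single monomial works for almost all $t$, and the vector generates $L$.

*The annihilators of $N$ and $L$ agree.* An element $z\in U$ is represented by elements $z_t\in U(\mathfrak g)$ of bounded degree. An element kills a cyclic module exactly when the $\operatorname{ad}\mathfrak g$-module it generates kills the generator. In bounded degree, this adjoint module is spanned by the images of the element under a fixed finite set of adjoint monomials. So $z$ kills $N$ exactly when $z_t$ kills $N_t$ for almost all $t$. The same holds for $L$ and $L_t$.

Finally, ${}^*\mathbb C$ and $\mathbb C$ are algebraically closed fields of cardinality the continuum. They are therefore isomorphic over the countable field $\mathbb Q(y,\kappa)$. Transport $N$ and $L$ along such an isomorphism, let $t_0$ be the image of $\tau$, and apply Lemma 4.1. ∎

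### 4.3. End of the proof

For a sequence $x$, put $x^*=(-x_{2n},\dots,-x_1)$. The principal antiautomorphism of $U(\mathfrak g)$ sends $I(x)$ to $I(x^*)$, because the restricted dual of $L(x)$ is conjugate to $L(x^*)$ by the long Weyl element. By (K1), $\pi^\vee\cong\pi\eta^{-1}$. Hence $I(y)=I(y^*)$.

Equality of insertion tableaux is preserved by restriction to an interval of values. Also $\operatorname{sh}(w^*)=\operatorname{sh}(w)$, by Greene's theorem. So (P1) gives
$$\operatorname{sh}(y|_D)=\operatorname{sh}(y|_{-D})\quad\text{for every interval }D\text{ in a coset of }\mathbb Z.\tag{4.3}$$

Every nonzero $\mathfrak g$-submodule of the algebraic dual of $\pi^{\rm f}$ has annihilator $\operatorname{Ann}\pi^\vee$. Indeed, for a two-sided ideal $\mathcal J\subset U(\mathfrak g)$, the space $\mathcal J\pi^{\rm f}$ is a Harish-Chandra submodule, so it is $0$ or $\pi^{\rm f}$. Twist this dual by $c\operatorname{tr}$. The annihilator becomes $I(y)$, and a Shalika functional becomes a Shalika vector, for a $\kappa\ne0$ determined by $\psi$. Thus $y$ is good.

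Fix $r,r'\ge0$, and put $D=\mathbb Z\cap[-r,r]$ and $D'=(\frac12+\mathbb Z)\cap[-r',r']$. Define
$$v_i=\begin{cases}\operatorname{sign}(y_i)&\text{if }y_i\in\frac12\mathbb Z\setminus(D\cup D'),\\0&\text{otherwise.}\end{cases}$$
Apply Lemma 4.3 repeatedly, moving the largest entries first in each round. This shows that $y+tv$ is good for all $t\in\mathbb N$. By Lemma 4.4, $\nu(y+t_0v)$ is even.

The entries of $y+t_0v$ in $\mathbb Z$ form $y|_D$, and those in $\frac12+\mathbb Z$ form $y|_{D'}$. The remaining cosets come in pairs $\Lambda\ne-\Lambda$, and by (4.3) the two members of a pair contribute equal shapes. Hence
$$\operatorname{sh}(y|_D)+\operatorname{sh}(y|_{D'})$$
is even. Taking $r'=0$ shows that the first summand is even for every $r$. Then the second is even for every $r'$. ∎

## 5. Complex groups

Let $\mathbb K=\mathbb C$, and write $\phi_\pi=\bigoplus_{i=1}^{2n}\chi_i$ with $\chi_i(z)=z^{a_i}\bar z^{b_i}$. We use the standard description of annihilators for complex groups ([BG, §§5–6], [Jo2], [Ja, Chapters 6–7]).

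**(P4)** Order the $\chi_i$ so that, within each coset of $\mathbb Z$, the $b_i$ weakly decrease, with ties ordered so that the $a_i$ weakly increase. Then the annihilator of $\pi$ for the holomorphic factor is $I(a_1,\dots,a_{2n})$. The same holds for the antiholomorphic factor, with $a$ and $b$ exchanged.

Write $\chi_i^2\eta^{-1}=z^{p_i}\bar z^{q_i}$. For $\epsilon\in\{0,1\}$, let $\Gamma_\epsilon$ be the multiset of points $(p_i,q_i)$ with $p_i\in\epsilon+2\mathbb Z$. Their second coordinates are integers of a single parity. An *antichain* is a submultiset containing no two points with $p>p'$ and $q>q'$. Let $g_j(\Gamma)$ be the largest size of a union of $j$ antichains in $\Gamma$.

In the ordering of (P4), weakly increasing subsequences are exactly antichains. So Theorem 3, applied to both factors, gives the following.

**Corollary 5.1.** *If an irreducible representation of $\mathrm{GL}_{2n}(\mathbb C)$ is $\eta$-Shalika, then*
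$$g_j(\Gamma_\epsilon\cap\{-r\le p\le r\})\quad\text{and}\quad g_j(\Gamma_\epsilon\cap\{-r\le q\le r\})$$
*are even for all $\epsilon$, $j$ and $r$.*

For regular infinitesimal character these conditions can be solved.

**Lemma 5.2.** *Let $w$ be a permutation of $\{\pm1,\dots,\pm k\}$, written as the word $w(-k)\cdots w(k)$. Suppose that $\operatorname{sh}(w|_{[-j,j]})$ and $\operatorname{sh}(w^{-1}|_{[-j,j]})$ are even for all $j$. Then $w(i)$ has the sign of $i$ for every $i$.*

*Proof.* Let $\mathcal W$ be the set of permutations satisfying the hypothesis. We first show that $|\mathcal W|\le k!$.

For $w\in\mathcal W$, let $T_j$ be the insertion tableau of $w|_{[-j,j]}$, and write its shape as $2\beta^{(j)}$. Delete the entry $j$ from $T_j$ to obtain $T'_j$. Deleting $-j$ from $T'_j$ and making one jeu de taquin slide gives $T_{j-1}$.

Thus $\beta^{(j)}$ is $\beta^{(j-1)}$ plus one box. The two boxes of $2\beta^{(j)}/2\beta^{(j-1)}$ lie in one row, so the shape of $T'_j$ is determined. Slides are reversible, so $T_{j-1}$ and $\beta^{(j)}$ determine $T_j$.

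The insertion tableau of $w$ is therefore determined by the chain $(\beta^{(j)})_j$, that is, by a standard tableau of shape $\beta^{(k)}$. The same holds for the insertion tableau of $w^{-1}$, which is the recording tableau of $w$. Writing $f^\beta$ for the number of standard tableaux of shape $\beta$, we get
$$|\mathcal W|\le\sum_{\beta\vdash k}(f^\beta)^2=k!.$$

There are $k!$ permutations that preserve signs and satisfy $w(-i)=-w(i)$. For each of them, the restricted words have the form $uu^*$, with all entries of $u$ negative. Such a word has shape $2\operatorname{sh}(u)$. So these permutations lie in $\mathcal W$, and by the count they exhaust it. ∎

### Proof of Theorem 2

Recall that $\chi\times\chi'$ is reducible exactly when $\chi/\chi'=z^p\bar z^q$ with $p,q\in\mathbb Z$ and $pq>0$. So (b) says that $\phi_\pi$ is $\eta$-symplectic and that $pq\le0$ on $\Gamma_0\cup\Gamma_1$.

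**(a)⇒(b).** By (K1), $\phi_\pi$ is $\eta$-symplectic. So each $\Gamma_\epsilon$ is stable under negation. By regularity, its first coordinates are distinct and its second coordinates are distinct. No coordinate is zero, because it would then occur in both members of a pair $\chi\oplus\chi^{-1}\eta$.

Rank the numbers $-q$, and separately the numbers $p$, by $-k,\dots,-1,1,\dots,k$. Then $\Gamma_\epsilon$ becomes the graph of a permutation, with positions given by $-q$ and values by $p$. Corollary 5.1 gives the hypothesis of Lemma 5.2. Hence $p$ and $-q$ have the same sign at every point.

**(b)⇒(c).** Choose one character from each pair $\chi\oplus\chi^{-1}\eta$ as follows.

* If $p\in\mathbb Z$, choose a member with $p\ge0\ge q$.
* For the other pairs, fix one coset out of each pair of opposite cosets $\pm p+2\mathbb Z$, and choose the member whose $p$ lies in it.

Let $\sigma$ be the irreducible representation whose parameter is the sum of the chosen characters, and put $\sigma'=\sigma^\vee\eta$.

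Suppose $\chi$ occurs in $\phi_\sigma$ and $\chi'$ occurs in $\phi_{\sigma'}$. Their ratio has exponents $\frac{p-p'}2$ and $\frac{q-q'}2$. By our choices, either the first exponent is not an integer or the product of the two is at most $0$. So $\chi\times\chi'$ is irreducible and isomorphic to $\chi'\times\chi$.

Exchanging such adjacent factors identifies the product of the standard modules of $\sigma$ and $\sigma'$ with the standard module of $\pi$. Therefore $\sigma\times\sigma'$ has $\pi$ as its unique irreducible quotient, and contains it with multiplicity one. The same argument for the contragredients shows that $\pi$ is its unique irreducible subrepresentation. Hence $\sigma\times\sigma'\cong\pi$.

**(c)⇒(a).** This is Proposition 2.1.

Regularity was used only in (a)⇒(b). ∎
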